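# A short proof of the cardinality bounds for Marton's inner bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gohari and Anantharam proved that Marton's region with a common message is closed, and is exhausted by auxiliaries with $|\mathcal U|,|\mathcal V|\le|\mathcal X|$, $|\mathcal W|\le|\mathcal X|+4$ and $H(X|UVW)=0$. We give a short, self-contained proof. Make $W$ as informative as possible without lowering any rate bound. If $X$ were still random given $(U,V,W)$, we could add that randomness to $W$. If $U$ had too many values, we could add to $W$ a coin whose bias depends on $U$. No derivatives, weighted sums of rates or supporting hyperplanes are used. A second coin gives the sharper bound $|\mathcal U|+|\mathcal V|\le|\mathcal X|+1$ of Anantharam, Gohari and Nair, for each value of $W$.

## 1. The theorem

Fix a broadcast channel $q(y,z|x)$ with finite alphabets, and put $n=|\mathcal X|$. A *scheme* is a joint law of $(U,V,W,X)$. The outputs $(Y,Z)$ are always generated from $X$ alone, through $q$. The auxiliaries $U,V,W$ may be discrete or continuous, with values in any standard Borel spaces. A scheme is *finite* if their alphabets are finite. Write

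$$m=\min\{I(W;Y),I(W;Z)\},\qquad J=I(U;Y|W)+I(V;Z|W)-I(U;V|W),$$

$$B=\big(m,\ I(UW;Y),\ I(VW;Z),\ m+J\big).$$

Marton's region $\mathcal M$ [2, 3] is the set of nonnegative triples $(R_0,R_1,R_2)$ such that, for some scheme,

$$(R_0,\ R_0+R_1,\ R_0+R_2,\ R_0+R_1+R_2)\le B \tag{1}$$

coordinatewise. Schemes with $I(U;V|W)=\infty$ contribute nothing, and we exclude them.

One scheme *dominates* another if it has the same law of $X$ and its vector $B$ is at least as large in every coordinate. A scheme is *small* if

$$|\mathcal U|\le n,\qquad |\mathcal V|\le n,\qquad |\mathcal W|\le n+4,\qquad H(X|UVW)=0 .$$

**Theorem 1.** *Every scheme is dominated by a small scheme. Consequently, $\mathcal M$ is unchanged if only small schemes are allowed, and $\mathcal M$ is closed.*

The second sentence is the main result of Gohari and Anantharam [1, Theorem 1 and Corollary 1].

## 2. Earlier proofs and what is new

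The standard support-lemma argument bounds $|\mathcal U|$ only in terms of $|\mathcal V|$, and conversely. Gohari and Anantharam broke this circle with a lemma on maximizing

$$I(U;Y)+I(V;Z)-I(U;V)+\lambda I(U;Y)+\gamma I(V;Z).$$

They give two proofs of the lemma. The first perturbs a maximizer and examines two derivatives; streamlined accounts are in [4] and [5, Appendix C]. The second, the simplest I know of, shows that the objective is convex on the polytope of laws $p(u)$ that preserve $p(x)$, and passes to a vertex. The same polytope was recently used for a related quantum region, where two rate bounds are handled together [8, Proposition 4.12].

The lemma treats one weighted sum at a time, so much of the proof in [1] lies outside it:

- A four-dimensional region is shown to be closed and convex, and is compared with its cardinality-bounded version through supporting hyperplanes.
- To obtain $H(X|UVW)=0$, a six-dimensional region is introduced and shown to be convex. Supporting hyperplanes are then used again, with a separate convexity argument in $p(x|u,v,w)$.

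Two sharper bounds are known. Gohari, El Gamal and Anantharam [6] obtained $|\mathcal U|\le\min(n,|\mathcal Y|)$ and $|\mathcal V|\le\min(n,|\mathcal Z|)$ for the sum rate. Anantharam, Gohari and Nair [7] obtained $|\mathcal U|+|\mathcal V|\le n+1$ for each value of $W$, by combining perturbations, concave envelopes and duality. The latter bound is used in the recent proof that Marton's region can be smaller than the capacity region [9].

**What is new.** We replace the lemma, both auxiliary regions and both hyperplane arguments by one extremal choice: *among the dominating schemes, minimize $H(UVX|W)$*. A single chain-rule identity then gives both the determinism of $X$ and the bounds on $U$ and $V$, for all four rate constraints at once. Section 3 is the entire proof. Section 4, which Theorem 1 does not need, shows that the same minimizer satisfies the bounds of [6] and [7] simultaneously and for the whole region.

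**What is borrowed.** The linear dependence (4) below is the one used in [1]. Step 1 is the usual Carathéodory argument, and the random table in Step 3 is the usual functional representation [5, Appendix B]. Enlarging $W$ as a test of optimality also has a precedent. The condition $I(\bar U;Y|W=w)\ge I(\bar U;VZ|W=w)$ of [6], for sum-rate optimizers and $\bar U$ generated from $U$, is such a test. The cardinality bounds in [6], however, are proved by perturbation.

## 3. Proof of Theorem 1

For a finite scheme, write $h=H(UVX|W)$.

### Step 1. Pruning $W$

**Lemma 2 (Carathéodory).** *Let $\pi$ be a probability vector on a finite set, and let $\varphi_1,\dots,\varphi_d,\psi$ be real functions on that set. Some probability vector, supported on at most $d+1$ points of the support of $\pi$, gives each $\varphi_i$ the same mean as $\pi$ does, and gives $\psi$ a mean at least as large.*

*Proof.* If the support has more than $d+1$ points, it carries a nonzero vector $\delta$ orthogonal to $1,\varphi_1,\dots,\varphi_d$. Choose its sign so that $\langle\delta,\psi\rangle\ge0$. Increase $t$ from $0$ until a positive entry of $\pi+t\delta$ reaches zero, and repeat. ∎

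Given a finite scheme, apply the lemma to $p(w)$, keeping the laws $p(u,v,x|w)$ fixed. Preserve the means of the following $n+3$ functions of $w$:

$$p(x|w)\ \text{ for all but one }x,\qquad H(Y|W=w),\quad H(Z|W=w),\quad H(Y|U,W=w),\quad H(Z|V,W=w).$$

This preserves the laws of $X$, $Y$ and $Z$, and hence also $m$, $I(UW;Y)$ and $I(VW;Z)$. Both $J$ and $h$ are means of functions of $w$ as well. So reweighting $W$ gives a dominating scheme with whichever of these properties we choose:

- **(a)** $|\mathcal W|\le n+4$. Here we let $J$ increase.
- **(b)** $|\mathcal W|\le n+5$, and $h$ is no larger than before. Here we preserve $J$ too, and let $-h$ increase.

### Step 2. The most informative $W$

Fix a finite scheme. Among all finite schemes that dominate it and use the same alphabets $\mathcal U,\mathcal V$, **choose one that minimizes $h$**. The minimum exists: by (b) it suffices to consider $\mathcal W=\{1,\dots,n+5\}$, and then we are minimizing a continuous function on a nonempty compact set. We now work with this minimizer.

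Let $T$ be any finite random variable jointly distributed with $(U,V,W,X)$, and consider replacing $W$ by $(W,T)$. None of $m$, $I(UW;Y)$, $I(VW;Z)$ decreases. Since

$$J=H(UV|W)-H(U|YW)-H(V|ZW),$$

the change in $J$ is

$$\Delta=I(T;U|YW)+I(T;V|ZW)-I(T;UV|W). \tag{2}$$

Meanwhile $h$ drops by $I(T;UVX|W)$. If $\Delta\ge0$, the new scheme dominates the old one, so minimality gives

$$\Delta\ge0\quad\Longrightarrow\quad T\text{ is independent of }(U,V,X)\text{ given }W. \tag{3}$$

### Step 3. Two choices of $T$

**$X$ is a function of $(U,V,W)$.** Let $T=(T_{uvw})$ be a random table, independent of $(U,V,W)$, whose entry $T_{uvw}$ has law $p(x|u,v,w)$. We may realize $X$ as $T_{UVW}$. The subtracted term in (2) vanishes, so $\Delta\ge0$. By (3),

$$H(X|UVW)=H(X|UVWT)=0 .$$

**Given $W=w$, each of $U$ and $V$ takes at most $n$ values.** Suppose that $p(w)>0$ and that $\mathcal U_w=\{u:p(u|w)>0\}$ has more than $n$ elements. Then the $n$ linear equations

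$$\sum_{u\in\mathcal U_w}f(u)\,p(u,x|w)=0\qquad(x\in\mathcal X) \tag{4}$$

have a nonzero solution $f$, which we scale so that $|f|\le\frac12$. Using fresh randomness, toss a coin $T$ that shows heads with probability $\frac12+f(U)$ if $W=w$, and with probability $\frac12$ otherwise.

The coin depends on the other variables only through $(U,W)$, so

$$I(T;UV|W)=I(T;U|W)=I(T;UY|W)=I(T;Y|W)+I(T;U|YW).$$

Substituting in (2) gives

$$\Delta=I(T;V|ZW)-I(T;Y|W). \tag{5}$$

By (4), the coin is fair given $(W,X)$, and therefore also given $(W,Y)$. Thus $I(T;Y|W)=0$ and $\Delta\ge0$. By (3), the coin is then fair given $(W,U)$ as well. This says that $f=0$, a contradiction. Exchanging $(U,Y)$ with $(V,Z)$ gives the same bound for $\mathcal V_w=\{v:p(v|w)>0\}$.

Now apply (a). It leaves the surviving laws $p(u,v,x|w)$ unchanged, so both properties persist. Finally, for each $w$ separately, relabel $\mathcal U_w$ and $\mathcal V_w$ as subsets of $\{1,\dots,n\}$. This changes neither $B$ nor $H(X|UVW)$, because $U$ and $V$ occur in them only together with $W$. Hence **every finite scheme is dominated by a small one**.

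### Step 4. Arbitrary auxiliaries, and closedness

We use one standard fact. If $A$ is finite-valued and the $\sigma$-fields $\sigma(C_k)$ increase and generate $\sigma(C)$, then $H(A|C_k)\to H(A|C)$. Indeed, $P(A=a|C_k)\to P(A=a|C)$ almost surely by martingale convergence, and entropy is bounded and continuous on the simplex.

Given any scheme, let $U_k,V_k,W_k$ be quantizations of $U,V,W$ by nested finite partitions that generate the Borel sets. Consider the finite scheme $(U_k,V_k,W_l,X)$, and let first $l\to\infty$ and then $k\to\infty$. By the fact above, applied with $A=Y$ and $A=Z$, the quantities

$$I(W_l;Y),\quad I(W_l;Z),\quad I(U_kW_l;Y),\quad I(V_kW_l;Z)$$

converge to their unquantized values. So do their differences $I(U_k;Y|W_l)$ and $I(V_k;Z|W_l)$. The only remaining term of $B$ has a minus sign, and for each $k$ it satisfies

$$I(U_k;V_k|W_l)=H(U_k|W_l)-H(U_k|V_kW_l)\ \xrightarrow[l\to\infty]{}\ I(U_k;V_k|W)\le I(U;V|W),$$

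by the same fact and data processing.

So for every $\varepsilon>0$, some finite scheme with the same law of $X$ loses at most $\varepsilon$ in each coordinate of $B$. By Step 3, so does some small scheme. The small schemes form a compact set of probability vectors, on which $B$ is continuous. A limit point as $\varepsilon\to0$ is therefore a small scheme that dominates the given one.

Finally, the pairs consisting of a small scheme and a nonnegative triple satisfying (1) form a compact set. Its projection $\mathcal M$ is compact, hence closed. ∎

*Remark.* The order of limits in Step 4 matters. Quantizing all variables to one precision, as in Appendix B of the arXiv version of [1], need not approximate $I(U;V|W)$. Take $W$ uniform on $[0,1]$ and $U=V=2W$, and round all three down to multiples of $2^{-k}$. The quantized conditional mutual information is one bit for every $k$, while $I(U;V|W)=0$.

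## 4. Sharper bounds from the same minimizer

Let $r_Y$ and $r_Z$ be the ranks of the matrices $q(y|x)$ and $q(z|x)$. Thus $r_Y\le\min(n,|\mathcal Y|)$ and $r_Z\le\min(n,|\mathcal Z|)$.

**Theorem 3.** *The small scheme in Theorem 1 can be chosen so that, whenever $p(w)>0$,*

$$|\mathcal U_w|\le r_Y,\qquad |\mathcal V_w|\le r_Z,\qquad |\mathcal U_w|+|\mathcal V_w|\le n+1 .$$

*Proof.* These conditions survive pruning and relabelling. They also survive the limit in Step 4, since a probability that is positive in the limit is eventually positive. So it suffices to verify them for the minimizer of Step 2. Fix $w$ with $p(w)>0$.

*The rank bounds.* The vectors $(p(u,y|w))_{y\in\mathcal Y}$ lie in the span of the vectors $(q(y|x))_{y\in\mathcal Y}$, which has dimension $r_Y$. If $|\mathcal U_w|>r_Y$, then (4) has a nonzero solution with $y$ in place of $x$. The resulting coin is fair given $(W,Y)$, which is all that the contradiction in Step 3 required. The bound on $\mathcal V_w$ is symmetric.

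*The sum bound.* Suppose $|\mathcal U_w|+|\mathcal V_w|>n+1$. Then the $n+1$ linear equations

$$\sum_{u\in\mathcal U_w} f(u)\,p(u,x|w)=\sum_{v\in\mathcal V_w} g(v)\,p(v,x|w)\quad(x\in\mathcal X),\qquad \sum_{u\in\mathcal U_w} f(u)\,p(u|w)=0$$

have a solution $(f,g)\ne(0,0)$ with $|f|,|g|\le\frac12$. As in Step 3, build a coin $T$ from $f(U)$ and a coin $T'$ from $g(V)$. The equations say that the two coins have the same law given $(W,X)$, and that both are fair given $W$. We may therefore put

$$\alpha=I(T;Y|W)=I(T';Y|W),\qquad \beta=I(T;Z|W)=I(T';Z|W).$$

Adding $T$ to $W$ raises $m$ by at least $\min(\alpha,\beta)$. By (5), it lowers $J$ by at most $\alpha$. So if $\alpha\le\beta$, no coordinate of $B$ decreases. Minimality then makes $T$ independent of $U$ given $W$, which means $f=0$. Symmetrically, $\beta\le\alpha$ implies $g=0$.

At least one of these cases occurs, so one of the coins is independent of $(W,Y,Z)$. Hence $\alpha=\beta=0$. But then both cases occur and $f=g=0$, a contradiction. ∎

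For binary inputs, Theorem 3 says that, given $W=w$, one of $U,V$ is constant and $X$ is a function of the other. Replacing that other variable by $X$ leaves $B$ unchanged. This recovers the result of [7] that randomized time division attains all of Marton's region for binary-input channels.
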